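# Linear maps sending rank $k$ projections to projections of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plevnik described the linear maps on self-adjoint finite rank operators that send projections of rank $k$ to projections of rank $m\le k$. We remove the restriction on $m$. We classify all such maps when the underlying Hilbert space is infinite-dimensional, and when it has finite dimension $n\ge5$ and $2\le k\le n-2$. The finite-dimensional answer involves Clifford algebras and the queer Lie superalgebra. It gives the exact rank at which non-elementary maps first appear. For $k=1$ the problem contains that of classifying matrices up to unitary similarity.

## 1. Introduction

Let $H,K$ be complex Hilbert spaces, let $n=\dim H\le\infty$, and let $1\le k<n$ be an integer. Write $\mathcal F_s(H)$ for the self-adjoint finite rank operators on $H$. A *preserver* is a real linear map $\phi:\mathcal F_s(H)\to\mathcal F_s(K)$ sending every rank $k$ projection $P$ to a projection. These $P$ span $\mathcal F_s(H)$, so the values $\phi(P)$ determine $\phi$. By continuity of the trace, the rank $m$ of $\phi(P)$ does not depend on $P$.

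### Previous results

Preservers arise in the extensions of Wigner's theorem to Grassmannians by Molnár and Gehér (see [G]). Pankov [Pa] described those that are injective on rank $k$ projections when $m=k$. He also treated $m>k$ for $n=\infty$, assuming in addition that any two image ranges meet in dimension at least $m-k$. Pankov and Plevnik [PP] removed injectivity for $m=k=1$.

The strongest result known to me is Plevnik's [Pl, Theorem 5.1]. If $m\le k$ and $n\ge2k$, then $\phi(P)$ is constant, or is $UPU^*$, or (when $n=2k$) is $U(I-P)U^*$, with $U$ a linear or conjugate-linear isometry. He also treats $n=2$ and gives nonstandard examples for larger $m$, leaving the general problem open. The later papers [PR] and [CWY] concern the neighbouring problems of Schatten isometries and real linear unitary preservers.

The theorem in [Pl] is also stated for $k<n<2k$, but there it needs correction. The map $\phi(P)=(I-P)\oplus1$ has $m=n-k+1\le k$ and is not on its list. Nothing below depends on [Pl].

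### New results

**Theorem A.** *Let $5\le n<\infty$ and $2\le k\le n-2$, and put*
$$M=\min\Big\{2^{n-2},\ \tbinom n2+k,\ \tbinom n2+n-k\Big\}.$$
*Up to unitary equivalence and a zero summand, every preserver with $m<M$ has the form*
$$\phi(P)=R\oplus\big(P\otimes P_1+(I-P)\otimes Q_1\big)\oplus\big(P^{\mathsf T}\otimes P_2+(I-P^{\mathsf T})\otimes Q_2\big),\tag{1.1}$$
*where $R,P_i,Q_i$ are projections on finite-dimensional spaces. Some preserver with $m=M$ is not of this form.*

Let $\bar H$ be the conjugate space of $H$, and put $\bar A\bar v=\overline{Av}$.

**Theorem B.** *Suppose that $k\ge2$ and $n>\max(m+k,4)$, or that $k=1$ and $n>2m$. This allows all $k$ and $m$ when $n=\infty$. The preservers are exactly the maps*
$$\phi(A)=\tfrac{\operatorname{tr}A}{k}R+U(A\otimes I_p)U^*+V(\bar A\otimes I_q)V^*,\qquad m=\operatorname{rank}R+k(p+q).\tag{1.2}$$
*Here $R$ is a projection, $U:H\otimes\mathbb C^p\to K$ and $V:\bar H\otimes\mathbb C^q\to K$ are linear isometries with $RU=0$ and $RV=0$, and:*

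- *if $k\ge2$, then $V^*U=0$;*
- *if $k=1$, then $U(v\otimes\mathbb C^p)\perp V(\bar v\otimes\mathbb C^q)$ for every $v\in H$.*

Theorem A follows from a classification with no bound on $m$. For finite $n$ we may assume that $K$ is finite-dimensional. Then $\phi$ is an orthogonal sum of *irreducible* preservers, whose values have no nontrivial common invariant subspace. The *complement* of $\phi$ is the preserver $P\mapsto I-\phi(P)$.

Put $\nu=2k-n$. For a Hermitian $n\times n$ matrix $\rho$ define
$$\varepsilon(\rho)=\sup\{\operatorname{tr}\rho(I-S^2):\ S=S^*,\ \operatorname{tr}S=\nu\}\in[0,\infty].$$
For example, $\varepsilon(\rho)=\operatorname{tr}\rho$ if $\rho\ge0$ is singular, and $\varepsilon(\rho)=\operatorname{tr}\rho-\nu^2/\operatorname{tr}\rho^{-1}$ if $\rho>0$.

Identify $\lambda\in\mathbb R^n$ with a diagonal matrix. Let $\Lambda$ be the set of $\lambda$ such that
$$\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0},\qquad \lambda_i=\lambda_{i+1}\Rightarrow\lambda_i=0,\qquad\varepsilon(\lambda)<\infty .$$
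A *datum* consists of a Hermitian matrix $\rho$ and a family $(\lambda^s)_{s\in\mathbb R\setminus\{0\}}$ in $\Lambda$, with only finitely many nonzero members, such that
$$\varepsilon(\rho)+\sum_s|s|\,\varepsilon(\lambda^s)\le1.\tag{1.3}$$

**Theorem C.** *Let $5\le n<\infty$ and $2\le k\le n-2$. Irreducible preservers, up to unitary equivalence and complementation, are in bijection with data. The class attached to a datum is that of any irreducible summand of the map (4.3) below.*

For $k=1$ the situation is different.

**Proposition D.** *Let $k=1$ and $n\ge3$. To each $p\times p$ contraction $T$ one can attach a preserver $\phi_T$ with $m=2p$, so that $\phi_T$ and $\phi_{T'}$ are unitarily equivalent if and only if $T$ and $T'$ are unitarily similar.*

For finite $n$, the substitution $P\mapsto I-P$ transfers the results for $k=1$ to $k=n-1$. I do not classify the case $(n,k)=(4,2)$, nor the case $k\in\{1,n-1\}$ with $n\le2m$.

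### Quoted results

Besides standard facts on representations of $U(n)$ and of Clifford algebras, we use three theorems. The first is the Jacobson–Rickart theorem [JR] on Jordan homomorphisms of locally matrix rings, in its Hilbert space form.

**(JR)** Let $n\ge2$. Suppose a linear map $\mathcal F_s(H)\to\mathcal F_s(K)$ sends rank one projections to projections, and orthogonal ones to orthogonal ones. Then it is a Jordan homomorphism, and it has the form (1.2) with $R=0$ and $V^*U=0$.

Write $\{A,B\}=AB+BA$. The queer Lie superalgebra $\mathfrak q(n)$ has even elements $\pi(A)$ and odd elements $X(A)$, linear in $A\in M_n(\mathbb C)$, with
$$[\pi(A),\pi(B)]=\pi([A,B]),\quad[\pi(A),X(B)]=X([A,B]),\quad\{X(A),X(B)\}=\pi(\{A,B\}).\tag{1.4}$$
Let $\mathsf V(\lambda)$ be its simple supermodule of highest weight $\lambda$. See [CW] for background.

**(S)** (Sergeev [S].) If $\lambda$ is a partition with distinct nonzero parts, padded with zeros to length $n$, then $\mathsf V(\lambda)$ is a summand of a tensor power of $\mathbb C^{n|n}$.

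**(P)** (Penkov [Pe].) If $\lambda_i-\lambda_{i+1}\in\mathbb Z_{>0}$ for all $i$, and $\lambda_i+\lambda_j\ne0$ for $i\ne j$, then $\mathsf V(\lambda)$ is finite-dimensional, with character
$$\dim\mathsf V(\lambda)_\lambda\cdot\sum_{\sigma\in S_n}\sigma\Big(y^\lambda\prod_{i<j}\frac{y_i+y_j}{y_i-y_j}\Big).$$

## 2. Quadratic relations

In Sections 2–5 we assume $5\le n<\infty$, $2\le k\le n-2$ and $\dim K<\infty$. Let $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$, let $\mathfrak g_h$ be its Hermitian part, and let $\mathfrak d\subset\mathfrak g_h$ be the diagonal matrices. Put $h_{ij}=E_{ii}-E_{jj}$ and $c=\nu/n$. Real linear maps on Hermitian matrices are extended complex linearly. Since $h_{ij}^2=E_{ii}+E_{jj}$, squares from $\mathfrak d$ span the diagonal matrices, and squares from $\mathfrak g_h$ span $M_n$.

The matrices $S=2P-I$ form a set $\Sigma$ that affinely spans $cI+\mathfrak g_h$. Setting $\psi(S)=2\phi(P)-I$ identifies preservers with the Hermitian-valued affine maps
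$$\psi(cI+A)=w+x(A),\qquad A\in\mathfrak g_h,$$
that satisfy $\psi(S)^2=I$ on $\Sigma$. Here $x$ is the restriction of $\phi$ to $\mathfrak g_h$. Complementation replaces $\psi$ by $-\psi$.

Write $\mathsf R_\mu$ for the irreducible $U(n)$-module of highest weight $\mu$. We use the standard decompositions
$$S^2\mathfrak g=\mathsf R_{(2,0,\dots,0,-2)}\oplus\mathsf R_{(1,1,0,\dots,0,-1,-1)}\oplus\mathfrak g\oplus\mathbb C,$$
$$\textstyle\bigwedge^2\mathfrak g=\mathsf R_{(2,0,\dots,0,-1,-1)}\oplus\mathsf R_{(1,1,0,\dots,0,-2)}\oplus\mathfrak g.$$

**Lemma 2.1.** *There is a unique linear, adjoint-preserving map $L:M_n\to\operatorname{End}K$ with $\psi(S)^2=I+L(S^2-I)$ on $cI+\mathfrak g_h$. Equivalently, for $A\in\mathfrak g$,*
$$x(A)^2=L(A^2),\qquad\{w,x(A)\}=2cL(A),\qquad w^2=I-(1-c^2)L(I).\tag{2.1}$$

*Proof.* Let $\mathcal I$ be the $U(n)$-module of polynomials of degree at most two on $cI+\mathfrak g_h$ that vanish on $\Sigma$. It contains no nonzero affine function, so it embeds in $S^2\mathfrak g$.

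The first two summands of $S^2\mathfrak g$ occur exactly once among polynomials of degree at most two. They are generated by $S_{1n}^2$ and $S_{1n}S_{2,n-1}-S_{1,n-1}S_{2n}$. Since $2\le k\le n-2$, some $S\in\Sigma$ interchanges $e_1$ with $e_n$ and $e_2$ with $e_{n-1}$. Neither polynomial vanishes at this $S$. Hence $\dim\mathcal I\le n^2$.

The $n^2$ entries of $S^2-I$ lie in $\mathcal I$. They are independent because squares from $\mathfrak g_h$ span $M_n$, so they form a basis. Expand the entries of $\psi(S)^2-I$ in this basis. ∎

**Lemma 2.2.** *Let $x,L$ be any linear maps with $x(B)^2=L(B^2)$ on $\mathfrak g$. If a Hermitian matrix $A$ commutes with $B\in\mathfrak g_h$, then $L(A)$ commutes with $x(B)$ and with $L(B)$.*

*Proof.* Choose a basis in which $A$ and $B$ are diagonal. For $b\in\mathfrak d$,
$$0=[x(b)^2,x(b)]=\sum_ib_i^2\,[L(E_{ii}),x(b)].$$
Use $b_1,\dots,b_{n-1}$ as coordinates and write $[L(E_{nn}),x(b)]=\sum_{i<n}b_iY_i$. For distinct $i,j,l<n$, the coefficient of $b_ib_jb_l$ in the displayed sum is $2(Y_i+Y_j+Y_l)$. Since $n-1\ge4$, all $Y_i$ vanish.

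By symmetry, every $L(E_{ii})$ commutes with every $x(b)$. It therefore commutes with every $L(b^2)$, and the $b^2$ span the diagonal matrices. ∎

The next lemma is a Hermitian variant of a result of Brešar and Šemrl [BS].

**Lemma 2.3.** *A bilinear map on $\mathfrak g\times\mathfrak g$ that vanishes on commuting Hermitian pairs is a linear function of the commutator.*

*Proof.* The map is alternating. The span of the $A\wedge B$, over commuting Hermitian pairs, is a submodule of $\bigwedge^2\mathfrak g$. Apply $\operatorname{ad}E_{1n}\operatorname{ad}E_{1,n-1}$ to $a\wedge b$ for suitable $a,b\in\mathfrak d$. This shows that the submodule contains $E_{1n}\wedge E_{1,n-1}$. Similarly it contains $E_{1n}\wedge E_{2n}$. These vectors generate the first two summands of $\bigwedge^2\mathfrak g$, whose sum is the kernel of the commutator map. ∎

## 3. Splitting into anticommuting parts

A *queer pair* consists of linear, adjoint-preserving maps $\pi$ on $M_n$ and $X$ on $\mathfrak g$ that satisfy (1.4) and act on a finite-dimensional Hilbert space. Put $A^{[s]}=A$ for $s>0$ and $A^{[s]}=A^{\mathsf T}$ for $s<0$.

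The following decomposition is modelled on evaluation representations of current superalgebras; compare [CMS].

**Proposition 3.1.** *Let $\phi$ be irreducible. There are a Hermitian matrix $\rho$, an adjoint-preserving linear map $x_0$ on $\mathfrak g$, and queer pairs $(\pi_s,X_s)$ on $K$, indexed by finitely many real $s\neq0$, with the following properties.*

(a) *$x(A)=x_0(A)+\sum_s\sqrt{|s|}\,X_s(A^{[s]})$ on $\mathfrak g$, and $L(A)=\operatorname{tr}(\rho A)I+\sum_s|s|\,\pi_s(A^{[s]})$ on $M_n$.*

(b) *Values of distinct maps in the list $x_0,(X_s)$ anticommute. The values of $\pi_s$ commute with $w$ and with the values of $x_0$, $X_t$ and $\pi_t$ for $t\ne s$.*

(c) *For $A\in\mathfrak g$,*
$$x_0(A)^2=\operatorname{tr}(\rho A^2)I,\qquad\{w,x_0(A)\}=2c\operatorname{tr}(\rho A)I,\qquad\{w,X_s(A)\}=2c\sqrt{|s|}\,\pi_s(A).$$

*For any preserver, such a decomposition is unique apart from zero terms, and the values of $x_0,X_s,\pi_s$ lie in the algebra generated by the values of $x$.*

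*Proof.* **Step 1: an operator on maps.** Let $\mathcal M$ be the space of linear maps $f:\mathfrak g\to\operatorname{End}K$ such that $[L(A),f(B)]=0$ for commuting $A,B\in\mathfrak g_h$. By Lemma 2.2 it contains $x$ and $L|_{\mathfrak g}$. By Lemma 2.3, each $f\in\mathcal M$ determines a unique linear map $Df$ with
$$[L(A),f(B)]=Df([A,B]),\qquad A,B\in\mathfrak g.\tag{3.1}$$

We claim that $Df\in\mathcal M$. Fix any orthonormal basis. We have $Df(h_{ij})=[L(E_{ij}),f(E_{ji})]$, and by (3.1) this commutes with $L(a)$ whenever $a\in\mathfrak d$ and $a_i=a_j$. Thus
$$[L(a),Df(h_{ij})]=(a_i-a_j)Z_{ij}$$
for some operators $Z_{ij}=Z_{ji}$. The identities $h_{ij}+h_{jl}=h_{il}$ force all $Z_{ij}$ to equal one operator $Z$.

Now $2Z=[L(h_{12}),Df(h_{12})]$ commutes with $L(h_{34})$, while also $2Z=[L(h_{34}),Df(h_{34})]$. So $Z$ lies in both the kernel and the range of $\operatorname{ad}L(h_{34})$. That operator is self-adjoint for the Hilbert–Schmidt product, so $Z=0$. This proves the claim.

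**Step 2: spectral decomposition.** For an orthonormal basis $(T_\alpha)$ of $\mathfrak g_h$ we have $\sum_\alpha(\operatorname{ad}T_\alpha)^2=2n$ on $\mathfrak g$. Hence
$$Df=\frac1{2n}\sum_\alpha\operatorname{ad}L(T_\alpha)\circ f\circ\operatorname{ad}T_\alpha .$$
So $D$ is self-adjoint on $\mathcal M$ and takes adjoint-preserving maps to adjoint-preserving maps. Decompose $x=\sum x_s$ and $L|_{\mathfrak g}=\sum L_s$ into eigenvectors of $D$, with real eigenvalues $s$. These components preserve adjoints. The values of $L_s$ lie in the algebra generated by $L(\mathfrak g)$, and those of $x_s$ lie in the algebra generated by $x(\mathfrak g)$.

Suppose $Df=sf$. The Jacobi identity and $D^{j+1}L([A,A'])=[L(A),D^jL(A')]$ give, by induction on $j$,
$$[D^jL(A),f(B)]=s^{j+1}f([A,B]).$$
Spectral projections are polynomials in $D$. Therefore
$$[L_t(A),x_s(B)]=\delta_{st}\,s\,x_s([A,B]),\qquad[L_t(A),L_s(B)]=\delta_{st}\,s\,L_s([A,B]).\tag{3.2}$$

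Also $[w,x(A)^2]=[\{w,x(A)\},x(A)]=2c[L(A),x(A)]=0$. So $w$ commutes with the values of $L$, hence with those of each $L_s$. The same holds for $L(I)$, by Lemma 2.2.

**Step 3: anticommutation.** Fix $s\ne0$. The representation $L_s/s$ integrates to a unitary representation of $SU(n)$, which acts on $\operatorname{End}K$ by conjugation. The maps $x_s,L_s$ are equivariant for this action. The operator $L(I)$ and the values of $x_t,L_t$ for $t\neq s$ are invariant.

Put $g(A,B)=\{x_s(A),(x-x_s)(B)\}$, and let $\mathbb E$ denote averaging over the action. For fixed $B$ the map $g(\cdot,B)$ is equivariant, so $\mathbb Eg=0$. Applying $1-\mathbb E$ to $x(A)^2=L(A^2)$ gives
$$g(A,A)=(1-\mathbb E)\big(L_s((A^2)_0)-x_s(A)^2\big),\tag{3.3}$$
where $(A^2)_0$ is the traceless part of $A^2$.

The right side is equivariant in $A$. So if $A'$ is unitarily similar to $A\ne0$, then $g(A',A')=g(A',A)$. The equivariant map $g(\cdot,A'-A)$ thus has a nonzero kernel, and vanishes because $\mathfrak g$ is irreducible. The differences $A'-A$ span $\mathfrak g$, so $g=0$. Applying $\operatorname{ad}L_t$ shows that $x_s$ and $x_t$ anticommute for $t\ne0,s$. Subtraction gives the case $t=0$.

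By (3.3), $x_s(A)^2-L_s((A^2)_0)$ is now an invariant quadratic function of $A$. It is therefore $\operatorname{tr}A^2$ times a fixed Hermitian operator. So we can define $L_s(I)$ in such a way that $x_s(A)^2=L_s(A^2)$. With $L_0(I)=L(I)-\sum_{s\ne0}L_s(I)$, this identity also holds for $s=0$.

**Step 4: conclusion.** Apply $\operatorname{ad}L_s$ to the middle relation of (2.1). This gives $\{w,x_s(A)\}=2cL_s(A)$ for $s\ne0$, and subtraction gives it for $s=0$.

By Lemma 2.2 and the computation at the end of Step 2, all values of $L_s$ on $M_n$ commute with $w$. They are combinations of squares $x_s(A)^2$, so they also commute with the values of $x_t$ and $L_t$ for $t\ne s$. By Lemma 2.2, $L_s(I)$ commutes with the values of $x_s$ as well.

Together with (3.2), this shows that all values of $L_0$ commute with $w$ and $x(\mathfrak g)$. By irreducibility, $L_0(A)=\operatorname{tr}(\rho A)I$ for a Hermitian $\rho$. Put
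$$\pi_s(A)=|s|^{-1}L_s(A^{[s]}),\qquad X_s(A)=|s|^{-1/2}x_s(A^{[s]}).$$
These are queer pairs, since transposition reverses commutators, and (a)–(c) hold.

Conversely, (a) and (b) imply that the summands of $x$ are its spectral components for $D$. Their squares determine $\rho$ and the $\pi_s$. This proves the last assertion. ∎

## 4. Proof of Theorem C

Write $q_\lambda(a)=\sum\lambda_ia_i^2$. For diagonal $\lambda$, the supremum defining $\varepsilon(\lambda)$ can be taken over diagonal $S$. Indeed, if that restricted supremum is finite, then $q_\lambda\ge0$ on $\mathfrak d$. Hence $\lambda_i+\lambda_j\ge0$ for $i\ne j$, and off-diagonal entries only contribute terms $-(\lambda_i+\lambda_j)|S_{ij}|^2\le0$.

### 4.1. The datum of an irreducible preserver

Call $\pi_s(E_{ij})$ and $X_s(E_{ij})$ *raising* if $i<j$ and *lowering* if $i>j$. Call $w$, $x_0(A)$, $\pi_s(E_{ii})$ and $X_s(a)$, for $a\in\mathfrak d$, *neutral*.

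By Proposition 3.1 and (2.1), the commutator or the anticommutator of any two of these operators is a linear combination of such operators and $I$. Induction on length gives the following rule.

> **Reordering.** Every word in these operators is a linear combination of words in the order lowering, neutral, raising. The formula depends only on $\rho$ and the indices $s$.

A *weight* $\mu=(\mu^s)$ is a joint eigenvalue of the commuting Hermitian operators $\pi_s(E_{ii})$. Choose a weight $(\lambda^s)$ that is maximal in the product of the root orders, and let $K_+$ be its weight space. Raising operators kill $K_+$ and neutral ones preserve it.

By reordering and irreducibility, $K$ is generated from $K_+$ by lowering operators. So the maximal weight is unique. Moreover, the compression of any word to $K_+$ is a polynomial in the neutral operators, given by a universal formula. The words span $\operatorname{End}K$, so the neutral operators act irreducibly on $K_+$.

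Each $\lambda^s$ is a highest weight for $\pi_s$, so its successive differences are nonnegative integers. Suppose $\lambda_i^s=\lambda^s_{i+1}$, and let $\alpha=e_i-e_{i+1}$. Then $\lambda^s-\alpha$ is not a weight of $\pi_s$, because its reflection $\lambda^s+\alpha$ is not. So both $X_s(E_{i+1,i})$ and $X_s(E_{i,i+1})$ kill $K_+$. Their anticommutator acts there as $\lambda^s_i+\lambda^s_{i+1}$, whence $\lambda^s_i=0$.

For $t\in\mathbb R$, $A\in\mathfrak g_h$ and $a_s\in\mathfrak d$, consider the Hermitian operator
$$\theta(t,A,(a_s))=\Big(tw+x_0(A)+\sum_s\sqrt{|s|}\,X_s(a_s)\Big)\Big|_{K_+}.$$
By Proposition 3.1 and (2.1), its square is the scalar
$$t^2+\operatorname{tr}\rho\big((A+ctI)^2-t^2I\big)+\sum_s|s|\operatorname{tr}\lambda^s\big((a_s+ctI)^2-t^2I\big).\tag{4.1}$$
This is nonnegative. Setting $t=1$ and taking the infimum gives (1.3). So $(\rho,(\lambda^s))$ is a datum. It is unchanged by unitary equivalence and by complementation.

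### 4.2. Uniqueness

Take two irreducible preservers with the same datum. For both, $\theta$ is an irreducible Hermitian Clifford system for the same positive semidefinite form (4.1). Null vectors act as zero, and such a system is unique up to unitary equivalence and an overall sign. Complementation changes that sign.

After complementing one preserver if necessary, we therefore have a unitary $T:K_+\to K_+'$ intertwining the neutral operators. For a word $u$, let $u'$ be the same word for the second preserver. By the universal formula for compressions, the assignment $u\xi\mapsto u'T\xi$, $\xi\in K_+$, preserves inner products. It extends to a unitary equivalence of the two preservers.

### 4.3. Existence

**Lemma 4.1.** *For each $\lambda\in\Lambda$ there are a nonzero finite-dimensional Hilbert space $G_\lambda$, a queer pair $(\pi,X)$ on it, and a Hermitian operator $W$ commuting with $\pi$, with two properties. First, $G_\lambda$ is generated from its $\lambda$-weight space by lowering operators. Second, the affine map $\Psi_\lambda(cI+A)=W+X(A)$ satisfies*
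$$\Psi_\lambda(S)^2=\pi(S^2-I)+\varepsilon(\lambda)I,\qquad S\in cI+\mathfrak g_h.\tag{4.2}$$

*Proof.* It suffices to obtain (4.2) on a space where $\lambda$ is a maximal weight. By reordering, we can then pass to the subspace generated from that weight space by lowering operators.

Suppose first that $\lambda_n=0$. Then $\lambda$ is a partition with distinct nonzero parts, and $\varepsilon(\lambda)=\sum\lambda_i$. The module $\mathbb C^{n|n}$ and its graded tensor powers are *unitary*, meaning that $\pi$ and $X$ preserve adjoints. By (S), $\mathsf V(\lambda)$ is unitary. Take $\Psi_\lambda(S)=X(S)$.

Now let $\lambda_n\ne0$. Since $\lambda_i+\lambda_n\ge0$ for $i<n$, no entry of $\lambda$ is zero, so $\lambda$ is strictly decreasing. Write $\lambda=\lambda(t_0)$, where $\lambda(t)=\lambda^0+t(1,\dots,1)$ and $\lambda^0$ has distinct positive integer entries. We use the standard method of deforming a contravariant form.

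*A two-parameter family.* For real $z$, let $\mathcal U_z$ be the unital $*$-algebra defined by (1.4) with the last relation replaced by
$$\{X(A),X(B)\}=\pi(\{A,B\})+2z\operatorname{tr}A\operatorname{tr}B.$$
It is the enveloping algebra of a central extension of $\mathfrak q(n)$, with the central element set equal to $z$. Let
$$\Omega=\Big\{(t,z):\ q_{\lambda(t)}(a)+z\big(\textstyle\sum a_i\big)^2\text{ is positive definite on }\mathbb R^n\Big\}.$$
This set is convex and contains $(0,0)$. For $(t,z)\in\Omega$, let $C$ be the complex Clifford algebra of the displayed form, with generators $X(E_{ii})$.

Given a finite-dimensional $C$-module $C'$, let $\pi(E_{ii})$ act on it by $\lambda(t)_i$ and let raising operators act by zero. Induce to $\mathcal U_z$. Let $\mathcal Q(C')$ be the quotient of the induced module by its largest submodule with zero $\lambda(t)$-weight space. This construction respects direct sums.

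Forgetting gradings, all $\mathbb Z_2$-graded $C$-modules are multiples of a single module. Thus, for nonzero graded $C'$, the ratio
$$d_\beta=\dim\mathcal Q(C')_{\lambda(t)-\beta}\big/\dim C'$$
does not depend on $C'$.

*The ratio is also independent of $(t,z)$.* On $\Omega$ we have $\lambda(t)_i+\lambda(t)_j>0$ for $i\ne j$, so (P) applies. Using the Pauli matrices $\sigma_1,\sigma_3$, let $\mathcal U_z$ act on $\mathsf V(\lambda(t))\otimes\mathbb C^2$ by
$$\pi(A)\otimes I,\qquad X(A)\otimes\sigma_3+\sqrt z\,(\operatorname{tr}A)\,I\otimes\sigma_1 .$$
Here $\sqrt z$ may be imaginary. This module is graded and is generated from its top weight space $C'$ by lowering operators. Since $\mathsf V(\lambda(t))$ is simple, no nonzero vector of lower weight is killed by all raising operators. So the module is $\mathcal Q(C')$. By (P), the $d_\beta$ are independent of $(t,z)$, and only finitely many are nonzero.

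*Positivity.* Take $C'=C$, with the inner product defined by its canonical trace. This inner product extends uniquely to a Hermitian form on the induced module for which $\pi$ and $X$ preserve adjoints. The quotient by the radical of this form is $\mathcal Q(C)$.

In a Poincaré–Birkhoff–Witt basis, the Gram matrix on the weight space $\lambda(t)-\beta$ is a finite matrix depending polynomially on $(t,z)$. Its rank is constantly $2^nd_\beta$ on the connected set $\Omega$. Its signature is therefore constant.

At $(0,0)$ the module $\mathsf V(\lambda^0)$ is unitary by (S). The $C$-module $C$ embeds isometrically in a sum of copies of its top weight space. So our form is pulled back from a sum of copies of $\mathsf V(\lambda^0)$, and is positive semidefinite. Hence $\mathcal Q(C)$ is unitary throughout $\Omega$, with constant weight multiplicities.

*Passing to the limit.* Suppose $\nu\ne0$, and put $z=(\varepsilon(\lambda)-\sum\lambda_i)/\nu^2$. The form $q_\lambda(a)+z(\sum a_i)^2$ is nonnegative when $\sum a_i=\nu$, hence everywhere. So $(t_0+\delta,z)\in\Omega$ for all $\delta>0$.

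As $\delta\to0$, the corresponding unitary modules have fixed dimension. The operators $\pi(A)$ stay bounded because the weights do, and then so do the $X(A)$, by the defining relation. A subsequence converges to a unitary $\mathcal U_z$-module with maximal weight $\lambda$ and $\pi(I)=(\sum\lambda_i)I$. The map $\Psi_\lambda(S)=X(S)$ has square $\pi(S^2)+z\nu^2I$, which is (4.2).

Suppose $\nu=0$. Then $c=0$ and $\varepsilon(\lambda)=\sum\lambda_i$. For $\delta>0$ the form $q_{\lambda(t_0+\delta)}$ is positive definite on $\mathfrak d$, so $(t_0+\delta,z_\delta)\in\Omega$ for large enough $z_\delta$. Take a limit of $\pi$ and $X|_{\mathfrak g}$ only, whose relations do not involve $z$, and put $W=0$. ∎

Now fix a datum. By (1.3), the polynomial
$$\operatorname{tr}\rho(S^2-I)+1-\sum_s|s|\,\varepsilon(\lambda^s)$$
is nonnegative on $cI+\mathfrak g_h$. It has degree at most two, so it equals $\sum_jf_j(S)^2$ for some real affine functions $f_j$.

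Choose pairwise anticommuting Hermitian unitaries $\Gamma_j,\Gamma'_s$ on a finite-dimensional space $G$, one for each $j$ and one for each $s$ with $\lambda^s\ne0$. On $G\otimes\bigotimes_sG_{\lambda^s}$ define
$$\psi(S)=\sum_jf_j(S)\,\Gamma_j\otimes I+\sum_s\sqrt{|s|}\;\Gamma'_s\otimes\Psi_{\lambda^s}(S^{[s]}),\qquad\phi(P)=\frac{I+\psi(2P-I)}2,\tag{4.3}$$
where each $\Psi_{\lambda^s}$ acts on its own tensor factor. By (4.2),
$$\psi(S)^2=I+\operatorname{tr}\big(\rho(S^2-I)\big)I+\sum_s|s|\,\pi_s\big((S^2-I)^{[s]}\big).$$
So $\phi$ is a preserver. The linear part of (4.3) is a decomposition as in Proposition 3.1, and it restricts to every invariant subspace.

The whole space is generated from its $(\lambda^s)$-weight space by lowering operators. The same is then true of each irreducible summand. Every irreducible summand therefore has the prescribed datum. This proves Theorem C. ∎

## 5. Proof of Theorem A

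The form (1.1) is closed under direct sums. It suffices to show that an irreducible $\phi$ either has this form or has $m\ge M$.

**Case 1: $\rho\ne0$.** Diagonalize $\rho$, with largest eigenvalue $\rho_1$. The form $\operatorname{tr}\rho A^2$ is nonnegative on $\mathfrak g_h$, so $\rho_1>0$. Also $\rho_1+\rho_j>0$ for $j>1$. Otherwise $h_{1j}$ would be a null vector, although its inner product with $h_{1l}$, for $l\ne1,j$, is $\rho_1$.

The form is thus positive definite on the span of $h_{12}$ and the off-diagonal Hermitian matrices supported in the first row and column. This span has dimension $2n-1$. So $x_0$ supplies $2n-1$ anticommuting Hermitian unitaries, and $\dim K\ge2^{n-1}$.

For diagonal $S\in\Sigma$, the invertible operator $x_0(E_{12}+E_{21})$ anticommutes with $\psi(S)$. Hence $m=\frac12\dim K\ge2^{n-2}$.

**Case 2: $\rho=0$.** For a weight $\mu$ put $\ell=\sum_s|s|\mu^s$. Let $S\in\Sigma$ be diagonal and let $a\in\mathfrak d$. The weight space $K_\mu$ is invariant under $\psi(S)$ and $x(a)$, and on it
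$$x(a)^2=q_\ell(a),\qquad\{x(a),\psi(S)\}=2\operatorname{tr}(\ell aS).$$
Call $\mu$ *wide* if $q_\ell$ has rank at least two on $\mathfrak d$. In that case some $x(a)$ is invertible on $K_\mu$ and anticommutes there with $\psi(S)$. So each wide weight contributes at least one to $m$.

Each $q_{\mu^s}$ is nonnegative on $\mathfrak d$, since it gives $X_s(a)^2$ on $K_\mu$. A diagonal form with at least two nonzero coefficients has rank at least two on $\mathfrak d$. Thus $\mu$ is wide if $\ell$, or some $\mu^s$, has two nonzero entries. The set of weights is invariant under independent permutations of the entries of each $\mu^s$.

If some $\lambda^s$ has two nonzero entries, its permutations give at least $n(n-1)\ge M$ wide weights. Otherwise each nonzero $\lambda^s$ is a positive integer multiple of $e_1$. If there are two such $s$, we again get $n(n-1)$ wide weights. If there is none, then $x=0$ and $\phi(P)$ is constant.

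There remains a single $s$ with $\lambda^s=je_1$. The weights $ae_i+(j-a)e_l$, with $0<a<j$ and $i<l$, are wide, and there are $(j-1)\binom n2$ of them. This settles $j\ge3$.

Let $j=2$. On $K_{2e_i}$ we have $x(a)^2=2|s|a_i^2$. So for diagonal $S\in\Sigma$, the restriction of $\psi(S)$ to $K_{2e_i}$ depends only on $S_{ii}$, and it differs for the two signs. For at least one sign it is not $-I$. Averaging over diagonal $S\in\Sigma$, these $n$ weight spaces together contribute at least $\min(k,n-k)$. Hence $m\ge\binom n2+\min(k,n-k)\ge M$.

Let $j=1$. Then $K=\mathbb C^n\otimes K'$ and $\pi_s(A)=A\otimes I$. Equivariance gives $x(A)=A^{[s]}\otimes Y$ and $w=I\otimes Y'$. Therefore $\phi(P)=P^{[s]}\otimes P_1+(I-P^{[s]})\otimes Q_1$, where $P_1,Q_1$ must be projections. This is of the form (1.1).

**Sharpness.** A map (1.1) satisfies $x(A)x(B)=0$ whenever $A,B\in\mathfrak g_h$ and $AB=0$. The following preservers do not.

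First take $\psi(S)=\sum_{j=1}^{2n-1}f_j(S)\Gamma_j$ on $\mathbb C^{2^{n-1}}$, where the $f_j$ are the real coordinates of the first column of $S$. This is essentially [Pl, Example 6], and it has $m=2^{n-2}$. Here $x(A)$ is invertible whenever $Ae_1\ne0$, and one can choose $A,B$ with $AB=0$ and $Ae_1,Be_1\ne0$.

Second, let $F$ be the flip on $\mathbb C^n\otimes\mathbb C^n$, and take
$$\psi(S)=\tfrac12\big((1+i)\,S\otimes I+(1-i)\,I\otimes S\big)F.$$
For $S\in\Sigma$ this is Hermitian and unitary, with trace $\nu$. So $m=\binom n2+k$, and the complement has $m=\binom n2+n-k$. For nonzero $A,B$ with $AB=0$, we have $x(A)x(B)=\frac i2(A\otimes B-B\otimes A)\ne0$. ∎

## 6. Proof of Theorem B

The listed maps are preservers, because the three terms of $\phi(P)$ are mutually orthogonal projections. We prove the converse, assuming $m\ge1$.

### 6.1. The case $k\ge2$

If $n$ is finite, then $k\le n-2$ and $m<n-k<M$. Theorem A applies, and counting ranks gives $Q_1=Q_2=0$.

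If $n=\infty$, apply this to the operators supported on each sufficiently large finite-dimensional subspace $H'$. In (1.2), the range of $R$ is the intersection of the ranges of the $\phi(P)$, even if $P$ is restricted to a subspace of $H'$ of dimension greater than $k$. So $R$ does not depend on $H'$. Now (JR) applies to $A\mapsto\phi(A)-\frac{\operatorname{tr}A}kR$.

### 6.2. The case $k=1$

Extend $\phi$ complex linearly. Let $vu^*$ denote the operator $h\mapsto\langle h,u\rangle v$, and put $\Phi(v)=\phi(vv^*)$ and $E(v)=\operatorname{ran}\Phi(v)$. After splitting off the projection $R$ onto $\bigcap_{v\ne0}E(v)$, we may assume that this intersection is zero and, still, that $m\ge1$.

Let $e,u$ be orthonormal and put $N=\phi(ue^*)$. Compare coefficients in $\Phi(e+tu)^2=(1+|t|^2)\Phi(e+tu)$, $t\in\mathbb C$. This gives
$$\{\Phi(e),N\}=N,\qquad N^2=0,\qquad NN^*+N^*N=(\Phi(e)-\Phi(u))^2.\tag{6.1}$$
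In particular, $N$ and $N^*$ map $E(e)$ into $E(e)^\perp$ and $E(e)^\perp$ into $E(e)$.

For $\xi\in K$ let $Z_\xi=\{v:\Phi(v)\xi=0\}$. This is the null space of the nonnegative Hermitian form $\langle\Phi(v)\xi,\xi\rangle$. If $0\ne\eta\in E(e)$, then $e$ is a null vector of the nonnegative form $\|\eta\|^2\|v\|^2-\langle\Phi(v)\eta,\eta\rangle$. Pairing $e$ with vectors of $Z_\eta$ gives
$$Z_\eta\perp e\qquad(0\ne\eta\in E(e)).\tag{6.2}$$

**Step 1: every $Z_\xi$ has codimension at most $m$.** Suppose $Z_\xi$ contains a unit vector $e$. By (6.1), for $u\perp e$,
$$\langle\Phi(u)\xi,\xi\rangle=\|\phi(eu^*)\xi\|^2+\|\phi(ue^*)\xi\|^2=\|\phi(eu^*+ue^*)\xi\|^2.\tag{6.3}$$
Adding a multiple of $e$ to $u$ changes no term, so (6.3) holds for all $u$. Hence $Z_\xi$ is the kernel of a real linear map into $E(e)$, and it has complex codimension at most $m$.

Since $n>2m$, any two nonzero spaces $Z_\xi,Z_{\xi'}$ intersect nontrivially. So $\{\xi:Z_\xi\ne0\}$ is a linear subspace of $K$. It contains every $E(e)^\perp$. Finitely many of the $E(e)$ already have zero intersection, so this subspace is all of $K$.

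**Step 2: a splitting of $E(e)$.** For a unit vector $e$ define subspaces of $E(e)$ by
$$E_+(e)=\operatorname{span}\{\phi(eu^*)\xi\},\qquad E_-(e)=\operatorname{span}\{\phi(ue^*)\xi\},$$
where $u\in H$ and $\xi\perp E(e)$. We claim that $E(e)$ is their orthogonal sum.

Suppose $0\ne\eta\in E(e)$ is orthogonal to both. Choose a unit vector $u\in Z_\eta$. Then $u\perp e$ by (6.2), and $N\eta=N^*\eta=0$. Now (6.1) gives $\Phi(u)\eta=\eta$, a contradiction. So the two spaces span $E(e)$.

To prove orthogonality, fix $\xi\perp E(e)$ and $u,u'\in H$. For $v\in Z_\xi$, the vectors $a(v)=\phi(vu^*)\xi$ and $b(v)=\phi(u'v^*)\xi$ lie in $E(v)$. Hence
$$\phi(vh^*)a(v)=\langle v,h\rangle a(v),\qquad\phi(hv^*)b(v)=\langle h,v\rangle b(v)\qquad(v,h\in Z_\xi).$$
Indeed, each identity holds for $h=v$, and each is holomorphic in one variable and antiholomorphic in the other.

If $a(e)\ne0$, choose a unit vector $h\in Z_\xi\cap Z_{a(e)}$. Then $h\perp e$. Put $v=e+th$ in the first identity. The coefficient of $t$ gives $a(e)=\phi(eh^*)a(h)$. By the second identity,
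$$\langle a(e),b(e)\rangle=\langle a(h),\phi(he^*)b(e)\rangle=0.$$
Polarization in $\xi$ proves the claim.

Taking orthogonal complements inside $E(e)$ now gives
$$\begin{aligned}E_+(e)&=\{\eta:\phi(eu^*)\eta=\langle e,u\rangle\eta\text{ for all }u\},\\E_-(e)&=\{\eta:\phi(ue^*)\eta=\langle u,e\rangle\eta\text{ for all }u\}.\end{aligned}\tag{6.4}$$

The projections onto $E_\pm(e)$ depend continuously on $e$ within any finite-dimensional subspace. To see this, let $e_j\to e$ and take a convergent subsequence of the pairs of projections. By (6.4) the two limits have ranges in $E_+(e)$ and $E_-(e)$. Their sum is $\Phi(e)$, so they are the projections onto these spaces.

**Step 3: if $e,u$ are orthonormal, then $E_+(e)\perp E_+(u)$ and $E_-(e)\perp E_-(u)$.** Suppose first that $E(e)\cap E(u)=0$. By (6.1), $\ker N\cap\ker N^*$ is then orthogonal to $E(e)$. So $E(e)$ lies in the orthogonal sum $\operatorname{ran}N\oplus\operatorname{ran}N^*$.

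By (6.4), $E_+(e)\subset\ker N^*$, hence $E_+(e)\subset\operatorname{ran}N^*$. Also $E_+(u)\subset\ker N$. Thus $E_+(e)\perp E_+(u)$. Exchanging $N$ and $N^*$ gives the statement for $E_-$.

For general $u$, choose a subspace $H'\subset e^\perp$ of dimension $2m$ containing $u$. For a unit vector $\eta\in E(e)$, the set
$$Y_\eta=\{v\in H':\Phi(v)\eta=\|v\|^2\eta\}$$
is the null space of a nonnegative Hermitian form. It meets $Z_\eta$ trivially, so $\dim Y_\eta\le m$. The union of the $Y_\eta$ is therefore a semialgebraic set of real dimension at most $(2m-1)+2m<\dim_{\mathbb R}H'$. Thus $E(e)\cap E(v)=0$ for a dense set of $v\in H'$. Continuity completes the step.

**Step 4: both parts come from linear maps.** Fix $u$ and $\xi$. The linear map $e\mapsto\phi(eu^*)\xi$ on $Z_\xi$ preserves orthogonality by Step 3, so it is a multiple of an isometry. The same holds for the conjugate-linear map $e\mapsto\phi(ue^*)\xi$. Hence
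$$\beta_+(u,\xi)=\|\phi(eu^*)\xi\|^2,\qquad\beta_-(u,\xi)=\|\phi(ue^*)\xi\|^2$$
do not depend on the unit vector $e\in Z_\xi$.

These are Hermitian quadratic forms in $u$. They are also Hermitian quadratic forms in $\xi$, since one vector $e\in Z_\xi\cap Z_{\xi'}$ serves for the whole span of $\xi$ and $\xi'$. By (6.3) their sum is $\langle\Phi(u)\xi,\xi\rangle$. So $\phi=\phi_++\phi_-$, where $\phi_\pm$ are the positive linear maps defined by $\langle\phi_\pm(uu^*)\xi,\xi\rangle=\beta_\pm(u,\xi)$.

Let $\|u\|=1$. By (6.2) and (6.4), $\phi_+(uu^*)$ kills $E_-(u)$ and $\phi_-(uu^*)$ kills $E_+(u)$. These two operators are positive with sum $\Phi(u)$. They are therefore the projections onto $E_+(u)$ and $E_-(u)$. By Step 3 and (JR),
$$\phi_+(A)=U(A\otimes I_p)U^*+V_0(\bar A\otimes I_r)V_0^*,\qquad V_0^*U=0.$$

It remains to show $r=0$. For fixed $u,\xi$, the map $g(e)=V_0^*\phi(eu^*)\xi$ is linear on $Z_\xi$ and satisfies $g(e)\in\bar e\otimes\mathbb C^r$. We have $\dim Z_\xi\ge2$. Take independent $e,h\in Z_\xi$ and write $g(e)=\bar e\otimes\alpha$ and $g(h)=\bar h\otimes\alpha'$. The condition at $e+th$ forces $t\alpha'=\bar t\alpha$ for all $t\in\mathbb C$, so $g=0$.

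By the definition of $E_+(e)$, it follows that $V_0^*E_+(e)=0$. Hence $r=0$. The conjugate argument gives $\phi_-(A)=V(\bar A\otimes I_q)V^*$. Finally, $E_+(e)\perp E_-(e)$ is the required orthogonality condition. ∎

## 7. Proof of Proposition D

Fix an orthonormal basis of $H$ and the conjugate basis of $\bar H$. Define $C_T:H\otimes\mathbb C^p\to\bar H\otimes\mathbb C^p$ by the matrix
$$C_T=\tfrac13\big((E_{12}-E_{21})\otimes I+(E_{13}-E_{31})\otimes T\big).$$
Since $\|C_T\|<1$, there are isometries $U,V$ with $V^*U=C_T$ whose ranges span a space $K$ and intersect trivially. Put $U_e=U(e\otimes\cdot)$ and $V_e=V(\bar e\otimes\cdot)$. Antisymmetry gives $V_e^*U_e=0$. So (1.2), with $R=0$, defines a preserver $\phi_T$ with $m=2p$.

We have $\phi_T(eu^*)=U_eU_u^*+V_uV_e^*$. For orthonormal $e,u$, the kernel of this operator inside $\operatorname{ran}\phi_T(ee^*)$ is exactly $\operatorname{ran}U_e$. Thus $\phi_T$ determines $\operatorname{ran}U_e$, and hence $\operatorname{ran}V_e$, for every $e$.

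A unitary equivalence from $\phi_T$ to $\phi_{T'}$ must therefore carry $U$ to $U'(I\otimes G)$ and $V$ to $V'(I\otimes G')$, for some unitaries $G,G'$. Then $C_T=(I\otimes G'^*)C_{T'}(I\otimes G)$. Comparing blocks gives $G'=G$ and $T=G^*T'G$. Conversely, any such $G$ defines a unitary equivalence. ∎
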